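# Hamilton cycles in random graphs and digraphs in linear work and sublogarithmic depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenadov, Steger and Su found a Hamilton cycle in $G(n,p)$ in $O(n)$ sequential time for $p\ge C\log n/n$, and Anastos extended this to all $p$. We give a parallel algorithm with $O(n)$ total work and depth $\sqrt{\log n}\,(\log\log n)^{O(1)}$. It works for all $p$ and at the hitting time, for both graphs and digraphs. In particular, it gives a linear-time sequential algorithm for random digraphs. With $n^{1+o(1)}$ work the depth drops to $(\log\log n)^{O(1)}$, which answers a question of Frieze.

## 1. Introduction

Let $G$ be the random graph $G(n,p)$ or the random digraph $D(n,p)$. Each vertex has a *list* of its neighbours or, in the directed case, an out-list and an in-list. The lists are in independent uniformly random orders. As in [1], any position of a list can be read in constant time, and the answer is an entry or a report that the list is shorter.

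The *degree condition* says that every list has at least two entries (graphs) or at least one entry (digraphs). It is necessary for Hamiltonicity. "Whp" means with probability $1-o(1)$.

### Previous results

* **Graphs.** For $p\ge C\log n/n$, Angluin and Valiant [2] obtained time $O(n\log^2n)$, and Nenadov, Steger and Su [18] obtained $O(n)$. Anastos [1] obtained $O(n)$ for all $p$. These algorithms are sequential.
* **Digraphs.** The best bounds I know are $O(n\log^2 n)$ for $p\ge C\log n/n$ [2] and Frieze's $O(n^{3/2})$ at the threshold [8].
* **Parallel algorithms.** For constant $p$, Frieze [7] obtained depth $O((\log\log n)^2)$, and MacKenzie and Stout [15] obtained $O(\log^*n)$ with linear work. For average degree $C\log n$, Ghaffari and Li [11] quote an algorithm of Coppersmith, Raghavan and Tompa [4] with work $n\log^{O(1)}n$ and depth $\log^{O(1)}n$.

Frieze [9, Problem 24] asks whether a PRAM with polynomially many processors can find a Hamilton cycle at the Hamiltonicity threshold in polyloglog time.

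### The new result

We use a randomized priority CRCW PRAM with $O(\log n)$-bit words and initially zero memory. *Work* is the total number of operations and *depth* is the parallel time. A cycle is output by giving the successor of every vertex.

**Theorem 1.** Let $h$ be an integer with $20\log_2\log n\le h\le\lceil\sqrt{\log_2n}\,\rceil$, and let $p=p(n)\in[0,1]$. There is an algorithm that, given $p$ and the lists of $G(n,p)$ or $D(n,p)$, whp outputs a Hamilton cycle or a vertex violating the degree condition, using
$$\text{work } O\big(n+n^{1+1/h}2^{-h}\big)\qquad\text{and}\qquad\text{depth } h(\log\log n)^{O(1)}.$$
Within the same bounds it whp finds a Hamilton cycle in the first graph or digraph of the random edge process that satisfies the degree condition. In that case it is given the number of edges instead of $p$.

This improves the results above in three ways.

1. For $h=\lceil\sqrt{\log_2n}\,\rceil$, the work is $O(n)$, which is optimal, and the depth is $\sqrt{\log n}\,(\log\log n)^{O(1)}$.
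2. Run sequentially, with the usual lazy initialization of memory, this is an $O(n)$-time algorithm for random digraphs, for all $p$ and at the hitting time.
3. For $h=\lceil20\log_2\log n\rceil$, the work is $n^{1+o(1)}$ and the depth is $(\log\log n)^{O(1)}$. This answers Frieze's question. Section 8 also treats adjacency-matrix input.

Like the algorithm of [18], ours is randomized and has failure probability $o(1)$. The sequential algorithm of [1] is deterministic and has failure probability $o(n^{-7})$. We do not claim that our depth bounds are optimal.

### Outline and credits

We embed in $G$ a small routing network whose unused parts can be absorbed into a fixed path. We cover all other vertices by paths of length $2^{O(h)}$ between ports of the network. These paths are short enough for their ends to be identified quickly, and the network then joins them into one cycle.

The resampling in Section 3 comes from [18], and two-sided alternating trees are used in [1]. Lemma 6 adapts the hierarchical routing of [10, 11] and the stitching of random walks in [14]. Absorbers of the kind we use appear in [5, 17]. Networks are used to link paths in [12, 13], and we route in ours by Valiant's method [20].

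## 2. Conventions

Logarithms are natural unless a base is shown, and $n$ is large. Put
$$L=2^h,\qquad k=\lceil\log n/\log\log n\rceil .$$
Then $\log^{20}n\le L=n^{o(1)}$ and $L^{-k}\le n^{-20}$. We use Chernoff bounds and the bounded differences inequality freely. We treat random choices as exact; rounding probabilities to within $n^{-100}$ affects nothing.

If the law of a random set $S\subseteq[m]$ is invariant under permutations, then for every fixed $A\subseteq[m]$,
$$\Pr\big(A\subseteq S\text{ and }|S|\le m/L\big)\le L^{-|A|}.\tag{1}$$

A *round* is a computation of depth $(\log\log n)^{O(1)}$. The following standard operations take one round and linear work:

* allocating blocks of requested sizes within a constant factor of their total size, which includes approximate compaction and processor allocation [3];
* grouping items by key into blocks of proportional size, and linking integers from a linear-size range in sorted order [3];
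* finding the minimum in each block [19];
* computing prefix sums in blocks of polylogarithmic size.

We pad arrays to length at least $\sqrt n$, so these operations fail with probability $n^{-\omega(1)}$. A block of polylogarithmic size can also be sorted in one round with quadratic work.

The next lemma is standard list contraction [16].

**Lemma 2.** Let $F$ be a union of at most $n/\log n$ disjoint directed paths and cycles on at most $n$ vertices, each of length $L^{O(1)}$. Whp, in $O(h)$ rounds and $O(n)$ work, every vertex learns the ends of its path or a representative of its cycle.

*Proof.* Every vertex flips a coin. Splice out each vertex that shows heads, has a successor showing tails, and is not an end of a path. No two adjacent vertices are removed.

While $u\ge4n/\log n$ vertices remain, this removes at least $u/8$ in expectation. By bounded differences it removes at least $u/10$ with probability $1-n^{-\omega(1)}$. So $O(\log\log n)$ repetitions, with compaction, leave $O(n/\log n)$ vertices at total cost $O(n)$. Apply $O(h)$ steps of pointer doubling to these, keeping track of minima, and undo the splices. ∎

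## 3. Independent samples from the input

The algorithm first checks the degree condition. If $p<0.99\log n/n$, then whp some list is empty. We therefore assume $p\ge0.99\log n/n$. Put $\kappa=\lceil0.001\log n\rceil$ and $c=10^{-4}$.

**Proposition 3.** There is a constant $\varepsilon\in(0,1/10)$ for which the following holds. Whp, if $G$ satisfies the degree condition, then $O(1)$ rounds and $O(n)$ work define a digraph $D$ on a set $V$ of $n-o(n)$ vertices. Any Hamilton cycle of $D$ gives one of $G$ at the same cost. Moreover:

**(a)** There is a set $P\subseteq V$ of at most $n^{1-c}$ *poor* vertices. Membership can be tested in one round with polylogarithmic work.

**(b)** Each $x\in P$ has a set $\Gamma^+(x)$ of $\kappa$ out-neighbours and a set $\Gamma^-(x)$ of $\kappa$ in-neighbours, computable at the same cost. All these sets are pairwise disjoint and disjoint from $P$.

**(c)** We can make a *forward* or *backward call* at $v\in V$ with any target $T\subseteq V$ of size at least $(1-\varepsilon)n$. It returns $w\in T$, giving the *sampled arc* $v\to w$ or $w\to v$ respectively. Given $V$, $P$, the sets $\Gamma^\pm$ and all earlier answers, $w$ is uniform on $T$. Answers to calls at poor vertices may be *flagged*.

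**(d)** Suppose there are $O(n)$ calls in all and $O(k)$ at each vertex. Suppose they come in batches, each with a common direction and a common target with constant-time membership test. Then whp each batch takes $O(1)$ rounds, the total work is $O(n)$, and every unflagged sampled arc other than a loop belongs to $D$.

*Proof.* **Labels.** Let $q=p/200$ and define $\rho$ by $1-p=(1-\rho)(1-q)^2$. Then $\rho\ge0.99p$.

Give each potential edge three independent bits. The edge is *red* with probability $\rho$, and each of its two potential list entries is *marked* with probability $q$. The edges with some bit set have the law of $G$. The algorithm generates the bits of an edge when it first reads that edge, conditional on some bit being set, and stores them in a table.

**Low degrees.** Let $B$ be the set of vertices having a list with fewer than $0.01\log n$ red entries.

A list of length $d\ge0.5\log n$ has this property with probability at most $2^d\,0.01^{0.98d}\le n^{-1.9}$. A list is shorter than $0.5\log n$ with probability at most $n^{-0.1}$. So whp we find $B$ by probing one position of each list and reading the at most $n^{0.95}$ short lists.

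If $p>\log^2n/n$, then whp $B$ is empty. Otherwise, whp the underlying undirected graph has maximum degree $O(\log^2n)$, and no two vertices have three common neighbours. Also
$$2\Pr\big(\mathrm{Bin}(n-6,\rho)<0.01\log n\big)\le n^{-0.9}.$$
Hence the expected number of paths of length at most four with both ends in $B$ is at most $n^{1+o(1)}n^{-1.8}=o(1)$. Likewise, whp $|B|\le n^{0.2}$ and, in the directed case, no vertex of $B$ lies on a 2-cycle.

Assuming the degree condition, make each $b\in B$ the centre of a path $a\to b\to a'$, using its neighbours of smallest index. These paths are disjoint, and each vertex is adjacent to at most one of them. Contract each path to a vertex with *entry* $a$ and *exit* $a'$. Every other vertex is its own entry and exit.

This defines $V$. For $u\ne w$, put $u\to w$ in $D$ if $G$ has an edge from the exit of $u$ to the entry of $w$.

**Poor vertices.** Condition on all red bits and on all bits of potential edges meeting $B$. This determines whether the degree condition holds, and it determines $V$.

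Let $S=[n]\setminus B$. An entry in a list of a vertex of $S$ is *usable* if it is marked and lies in $S$. The sequences of usable entries in different lists are independent. Each has length $\mathrm{Bin}(|S|-1,q)$ and, given its length, is a uniformly random sequence of distinct other vertices of $S$.

Call a vertex of $V$ poor if its entry or exit has a list with fewer than $\kappa$ usable entries. The mean number is at least $0.0049\log n$. So vertices are poor independently, each with probability at most $n^{-0.001}$. This gives the size bound in (a).

If $p>\log^2n/n$, then whp $P$ is empty. Otherwise each red ball of radius two has $O(\log^4n)$ vertices. By a union bound, whp each such ball meets fewer than 2000 poor vertices.

Let $v$ be the entry or exit of a poor vertex. From the red neighbours of $v$, discard those that lie on contracted paths, are poor, or are joined by a red edge to an entry or exit $v'\ne v$ of a poor vertex. By the bound on common neighbours, only $O(1)$ are discarded. Each list of $v$ retains at least $2\kappa$ entries. Choosing the sets $\Gamma^\pm$ disjointly from these, by index, proves (b).

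**Streams.** Consider a list of $v\in S$ with usable entries $y_1,\dots,y_d$. Extend them at random to an ordering $y_1,y_2,\dots$ of $S\setminus\{v\}$. Draw independent uniform elements $\omega_1,\omega_2,\dots$ of $S$. Put $X_i=v$ if $\omega_i=v$. Put $X_i=y_j$ if $\omega_i$ is the $j$th distinct value other than $v$ in this sequence.

The terms of the *stream* $X_1,X_2,\dots$ are independent and uniform on $S$. They are independent of $d$ and of the other streams.

A forward call at $v$ reads new terms from the stream of the out-list of its exit, until it meets the entry of a vertex of $T$. Backward calls are symmetric, and in a graph both kinds use the only list. Calls in one batch are served in an order fixed before reading. Flag the answer if it came from a value $y_j$ with $j>d$ and $d<\kappa$. This proves (c).

Each term is rejected with conditional probability at most $\varepsilon$. If a stream needs more than $\kappa$ terms to serve $O(k)=o(\kappa)$ calls, then at least half of its first $\kappa$ terms were rejected. This has probability at most $2^\kappa\varepsilon^{\kappa/2}\le n^{-2}$ if $\varepsilon$ is small enough.

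So whp only the first $\kappa$ terms of any stream are needed, and all unflagged sampled arcs other than loops belong to $D$. Also, whp $O(n)$ terms are read in total.

**Cost.** Given the input, the entries of a list are marked independently with probability $1/200$. Let $\xi$ be the largest position $i\le\log^2n$ of the list such that fewer than $i/400$ of its first $i$ entries are marked. Put $\xi=0$ if there is none.

Then $\Pr(\xi\ge i)=O(e^{-i/1600})$. Thus $\mathbb E\xi=O(1)$, and whp every $\xi$ is $O(\log n)$. The sum of $\xi$ over all lists depends on the bits of at most $2n\log^2n$ edges, each of which changes it by at most $2\log^2n$. By bounded differences this sum is $O(n)$ whp.

A list contains at most one vertex of $B$. So for $j\le\kappa$ we find its first $j$ usable entries, or its end, within $\xi+400(j+1)$ positions. In particular, poorness can be tested as claimed.

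We compute list prefixes and stream prefixes on demand, doubling their lengths and storing the results. Within a batch we also double the number of stream terms inspected until all calls are served. This needs only grouping, minima and prefix sums on polylogarithmic blocks, so a batch has depth $(\log\log n)^{O(1)}$.

A stream from which $j$ terms are read costs $O(\xi+j+1)$ in total. Generating the values $y_j$ with $d<j\le\kappa$ costs a further $|P|\log^{O(1)}n$. This proves (d). ∎

From now on we work in $D$ and analyse calls using (c). We verify the hypothesis of (d) in Section 8. Until then, the work of answering calls is not counted, and unflagged sampled arcs other than loops are treated as arcs of $D$.

## 4. Pairing two sets by short paths

Let $W$ be a set of at least $(1-\varepsilon)n$ *nodes*, of one of two kinds.

* The nodes are vertices. A *step* between two nodes is an arc.
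* The nodes are arcs with distinct tails and distinct heads. A step from $e$ to $e'$ is an arc from the tail of $e$ to the head of $e'$. A directed path of steps is then an alternating path in the sense of matching theory.

In both cases one call gives a step to, or from, a uniformly random node of $W$.

The ends of our paths, called *roots*, are vertices that are not members of $W$. Roots may be repeated. We also allow *dummy* roots, whose neighbours are drawn using the algorithm's own random bits.

**Lemma 4.** There is a constant $s_0$ with the following property. Let $s_0\le s\le n^{1/10}$ and $r=\lceil\frac34\log_2s\rceil$. Fix a pattern of $\lambda\in[2r,2r+3]$ forward or backward directions. Let $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$ be roots, with $|I|=|J|=m\le n/s$.

In $O(\log s)$ rounds, with $O(ns^{-1/4})$ work and calls, we can find a partial bijection $\varphi:I\to J$ and paths of sampled steps from $x_i$ to $y_{\varphi(i)}$ with the given pattern. Their interior nodes lie in $W$ and are all distinct. Moreover:

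**(a)** With probability $1-n^{-\omega(1)}$, at most $ns^{-5/4}$ indices of $I$ are unpaired.

**(b)** Up to relabelling, the joint law of $\varphi$ and the interior nodes depends only on $m,|W|,s,\lambda$. It is invariant under separate permutations of $I$, $J$ and $W$.

*Proof.* Put $w=|W|$ and $t=\lceil s^{2/3}\rceil$. Grow a complete binary tree of depth $\lceil\lambda/2\rceil$ from each $x_i$, following the pattern from its start. Grow one of depth $\lfloor\lambda/2\rfloor$ from each $y_j$, following the pattern from its end.

Every position in a tree gets its label from a new call, even when labels repeat. So the $O(ns^{-1/4})$ non-root labels are independent and uniform on $W$.

Perform $\lceil4\log s\rceil$ iterations. Each inspects $t$ new leaves of every unpaired tree; there are enough leaves if $s_0$ is large. An iteration runs as follows.

1. An index $j\in J$ *owns* a node if that node labels exactly one of the currently inspected $J$-leaves, this leaf is in tree $j$, and the node is not an earlier meeting node.
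2. Each unpaired $i\in I$ takes the first of its inspected leaves whose label is owned, if there is one, and proposes to the owner.
3. Each $j$ that receives proposals accepts one uniformly at random. The common label is the *meeting node* of this pair.

Suppose $u\ge n/t^2$ indices are unpaired on each side. Let $o_j\le t$ be the number of nodes owned by $j$, and put $z=\sum_j o_j\le ut\le w$. Then
$$\mathbb Ez\ge ut\big(1-(m+ut)/w\big)\ge0.9ut.$$
Changing one label changes $z$ by at most two. So $z\ge ut/2$ with probability $1-e^{-\Omega(u)}$.

Given the owners, the proposals are independent. The function $z\mapsto(1-(1-z/w)^t)/z$ is decreasing. Hence each $i$ proposes to $j$ with probability
$$o_j\,\frac{1-(1-z/w)^t}{z}\ \ge\ o_j\,\frac{1-e^{-ut^2/w}}{ut}\ \ge\ \frac{o_j}{2ut}.$$
So $j$ receives a proposal with probability at least $1-e^{-o_j/(2t)}\ge o_j/(4t)$. The expected number of new pairs is at least $z/(4t)\ge u/8$. By bounded differences there are at least $u/10$ with probability $1-e^{-\Omega(u)}$.

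Since $n/t^2\ge n^{0.8}$, with probability $1-n^{-\omega(1)}$ the number left unpaired is at most
$$\max\{n/t^2,\ 0.9^{4\log s}m\}\le ns^{-4/3}.$$

Each pair gives a walk through its meeting node. Discard every walk containing a node that occurs twice among the interior positions of all these walks.

The meeting nodes are distinct, and the choice of walks is independent of the non-leaf labels. So the expected number of positions with a repeated label is at most $(m\lambda)^2/w$. One label changes this number by at most two. With probability $1-n^{-\omega(1)}$ we therefore discard at most $2n\lambda^2/s^2+n^{2/3}$ walks. This proves (a) for large $s_0$.

The procedure uses only equalities between independent uniform labels, and it breaks ties between indices uniformly. This proves (b). ∎

## 5. Connecting prescribed pairs

Lemma 4 pairs the roots at random. To connect prescribed pairs, we use it to build an expander on a small set of vertices, and then route in that expander.

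**Lemma 5.** Let $\mu,\mu'$ be distributions on objects carrying a key. Suppose that under each of them the key is uniform on a set $\mathcal K$. We are given $m$ samples of $\mu$ and $m'$ samples of $\mu'$, all independent, where
$$4\max\{m,|\mathcal K|\log^2n\}\le m'\le n^3.$$
In $O(1)$ rounds and $O(m'\log^2n)$ work we can assign to each $\mu$-sample a different $\mu'$-sample with the same key. With probability $1-n^{-\omega(1)}$ the resulting pairs coincide with independent pairs of the following law: sample $\mu$, then sample $\mu'$ conditional on having the same key.

*Proof.* Give each sample a uniform tag from a set of size $\lfloor m'/(4|\mathcal K|\log^2n)\rfloor$, and group by key and tag. The expected number of $\mu'$-samples in a group lies between $4\log^2n$ and $8\log^2n$. The expected number of $\mu$-samples is at most a quarter of that.

So with probability $1-n^{-\omega(1)}$, every group has size $O(\log^2n)$ and contains enough $\mu'$-samples. Match within each group in order of the original indices. Given all keys and tags, the samples are independent with their conditional laws, which proves the claim. ∎

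The two members of each pair have marginal laws $\mu$ and $\mu'$.

**Lemma 6.** Let $H=\{0,1\}^b$, with $L\le|H|\le n$. Consider a Markov chain on $H$ with uniform stationary law whose transition matrix has norm at most $0.98$ on mean-zero vectors. Its steps may carry labels, and can be sampled in one round with $O(\log^2n)$ work. Let $\ell$ be the power of two in $[\log^2n,2\log^2n)$.

Given $m\le|H|$ independent uniform pairs $(u_i,w_i)\in H^2$, we can find walks from $u_i$ to $w_i$ in $O(h)$ rounds and $O(|H|n^{1/h}L^3)$ work. Whp they coincide with independent, identically distributed walks of the following form. Each is a concatenation of $L-1$ segments of $\ell$ steps, and the law of each segment is within total variation distance $n^{-10}$ of a stationary walk.

*Proof.* Start with independent stationary steps. Apply Lemma 5 repeatedly, with the junction as key, to obtain independent stationary walks of lengths $2,4,\dots,\ell$.

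The endpoints of a stationary $\ell$-step walk are within total variation distance $n\cdot0.98^\ell\le n^{-10}$ of a uniform pair. Let $\mu_0$ be the law obtained by choosing exactly uniform endpoints and conditioning the walk on them. We shall use fewer than $n^2$ such walks, so whp we may regard them all as samples of $\mu_0$.

Split the $b$ bits into $h$ *digits*, each with at most $\beta=2^{\lceil b/h\rceil}\le2n^{1/h}$ values. We construct laws $\mu_j$ on walks whose endpoints are uniform among the pairs agreeing in their first $j$ digits.

To obtain $\mu_{j+1}$, apply Lemma 5 to two families of $\mu_j$-walks. A walk from $u$ to $z$ in the first family has key $(z,\text{digit }j+1\text{ of }u)$. A walk from $z$ to $w$ in the second has key $(z,\text{digit }j+1\text{ of }w)$. Both keys are uniform.

After concatenation, $u$ is uniform, $w$ agrees with $u$ in its first $j+1$ digits, and the remaining digits of $w$ are independent and uniform. Both halves have marginal law $\mu_j$. By induction a $\mu_j$-walk consists of $2^j$ segments, each of law $\mu_0$.

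Now route in stages $j=0,\dots,h-1$. Before stage $j$, the current position $z$ and the destination $w$ form a uniform pair agreeing in their first $j$ digits. Use the key $(z,\text{digit }j+1\text{ of }w)$ to append a fresh $\mu_j$-walk by Lemma 5. This gives the same property for $j+1$. After $h$ stages we have reached $w$, using $2^h-1$ segments.

Each stage needs $4\beta|H|\lceil\log^2n\rceil$ samples. Producing a family of samples at one level needs five times as many from the previous level. The total length of the stored walks decreases from level to level, and the families for all stages can be produced in parallel. So the number of rounds is $O(h+\log\ell)=O(h)$, and the work is
$$O\big(h\,5^{h+\log_2\ell}\,\beta|H|\log^4n\big)=O\big(|H|n^{1/h}L^3\big).\qquad∎$$

We maintain a set of *used* vertices, always of size at most $n/L^{10}$. We can choose up to $n/L^{20}$ new, indexed vertices as follows. Each index draws $k$ uniform vertices and keeps the first that is unused, not poor, and drawn by no other index. An index fails with probability at most $L^{-k}$.

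**Lemma 7.** Suppose at most $n/L^{20}$ vertices are used. Take at most $n/L^{30}$ ordered pairs $(x,y)$ of used non-poor vertices, allowing $x=y$. Choose either the directed pattern $\to\to\cdots\to$ or the alternating pattern $\to\leftarrow\to\cdots\leftarrow\to$.

Whp, in $O(h)$ rounds and $O(n+n^{1+1/h}/L)$ work, we can join every pair by a path in $D$ with this pattern. The lengths are at most $L^2$ and are congruent to $3$ modulo $4$. The interior vertices are distinct, previously unused and not poor.

*Proof.* In each application of Lemma 4 below, $W$ is the set of currently unused vertices. The interiors of the resulting paths are then declared used.

**An expander.** Choose a set $H$ of new vertices, called *hubs*, whose size is a power of two in $(n/(2L^{20}),\,n/L^{20}]$. Apply Lemma 4 three times from $H$ to $H$, with $s=L^{20}$, the chosen periodic pattern, and length divisible by four. This gives partial permutations $\varphi_1,\varphi_2,\varphi_3$ of $H$.

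Define a Markov chain on $H$. At $u$, choose $i\in\{1,2,3\}$ uniformly. Move to $\varphi_i(u)$ if it is defined, and otherwise to a uniform hub outside the image of $\varphi_i$. The latter can be sampled by $O(\log^2n)$ parallel probes of a compacted array.

For the analysis, complete each $\varphi_i$ uniformly to a permutation, with matrix $\Pi_i$. By Lemma 4(b), these permutations are independent and uniform. The transition matrix of the chain is the conditional expectation of $\bar\Pi=(\Pi_1+\Pi_2+\Pi_3)/3$ given the $\varphi_i$. In particular it is doubly stochastic.

Friedman's theorem [6] says that the 4-regular multigraph formed by two independent uniform permutations whp has all nontrivial eigenvalues at most $2\sqrt3+o(1)<3.5$ in absolute value. Apply it to $\Pi_1^{\mathsf T}\Pi_2$ and $\Pi_1^{\mathsf T}\Pi_3$. Whp every mean-zero unit vector $f$ then satisfies
$$9\|\bar\Pi f\|^2=3+\sum_{i\ne j}\langle f,\Pi_i^{\mathsf T}\Pi_jf\rangle\le3+3.5+2.$$
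The norm of $\bar\Pi$ is always at most one, and $\sqrt{8.5/9}<0.975$. By convexity and Markov's inequality, whp the chain has norm at most $0.98$ on mean-zero vectors.

Call a step *sound* if $\varphi_i(u)$ is defined and its path contains no poor vertex. By Lemma 4(a), a stationary step is unsound with probability at most $(n/L^{25}+|P|)/|H|\le3/L^5$.

**Candidates.** Put $m=\lfloor n/L^{28}\rfloor$. Make $k$ copies, called *candidates*, of each pair, and pad with dummies to $m$ candidates.

Apply Lemma 4 with $s=L^{28}$ from their first vertices to $m$ independent uniform hubs, using length divisible by four. Apply it again from another $m$ independent uniform hubs to their second vertices, using length congruent to $3$ modulo $4$. Call these the first and last paths of a candidate. Where an index is unpaired, give it a fresh uniform hub.

By Lemma 4(b), the pairings are independent of the chosen hubs. So the candidates receive independent uniform pairs of hubs. Route these pairs by Lemma 6; we may treat the routes as independent.

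A candidate can fail for three reasons:

1. its first path is missing or contains a poor vertex;
2. its last path is missing or contains a poor vertex;
3. its route has an unsound step, or meets the route of a candidate for another pair.

Whp at most $n/L^{35}+|P|\le m/L$ candidates fail for each of the first two reasons. Both failure sets have permutation-invariant laws, so (1) applies to them.

For the third reason, fix a pair and condition on the routes of all other pairs. These visit at most $mL^2\le2|H|/L^6$ hubs. The $k$ remaining routes fail independently, each with probability at most
$$L^2(3/L^5+2/L^6)+Ln^{-10}\le1/L.$$

If all $k$ candidates fail, then at least $k/3$ fail for the same reason. Outside the global exceptional events above, this has probability at most $3\cdot2^kL^{-k/3}\le n^{-6}$. So whp every pair has a successful candidate.

Choose one for each pair and erase the loops of its route. To do this, let each position point to the position after the last occurrence of its hub, and use pointer doubling. Replace the remaining steps by their paths, and attach the first and last paths.

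The result has the required pattern, disjointness and length modulo four. Its length is $O(L\ell h)\le L^2$. Finally, release all newly used vertices that are not on the chosen paths. The work and round bounds follow from Lemmas 4 and 6. ∎

## 6. The linking structure

### A network

Let $N=2^g$ lie in $(n/(2L^{35}),\,n/L^{35}]$. Consider binary words made of three blocks, of lengths $g$, $g+h$ and $g$.

Define a sequence of $O(\log n)$ intervals of positions, called *windows*. Start with the first block. Extend the window to the right until its length is $g+h$, slide it to the end of the word, and shrink it from the left to the last block. Each move is by one position.

A vertex of the network is a window together with an assignment of bits to it. Arcs join consistent assignments on consecutive windows. All in-degrees and out-degrees are at most two, and there are at most $NL^2$ vertices and arcs in total.

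The sources $b_0,\dots,b_{N-1}$ are called *in-ports*. The sinks $a_0,\dots,a_{N-1}$ are called *out-ports*. A word with first block $i$ and last block $j$ defines a path from $b_i$ to $a_j$.

**Lemma 8.** Given requests $(b_i,a_j)$ with distinct sources and distinct sinks, whp we can find vertex-disjoint paths for all of them in $O(1)$ rounds and $O(n)$ work.

*Proof.* Each request chooses $k$ independent uniform middle blocks, giving $k$ paths. Fix a request and condition on the choices of all the others.

Different requests cannot collide in a window that contains a whole end block. Any other window has length $g+h$ and meets at most one end block, say in $u$ positions. At most $2^{g-u}$ requests agree with ours on those positions. Their paths occupy at most $k2^{g-u}$ of the $2^{g+h-u}$ equally likely vertices available to one of our paths.

So each of our paths meets a path of another request with probability $O(k\log n/L)\le L^{-1/2}$. All $k$ do so with probability at most $n^{-10}$. Collisions are found by grouping. ∎

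### Embedding and absorbers

Choose a new vertex of $D$ for every vertex of the network. Use Lemma 7 to realize its arcs as directed paths. A *piece* is a single network vertex or the interior of one of these paths.

For every piece, with first vertex $s$ and last vertex $t$, a second application of Lemma 7 gives an alternating path
$$t\to y_1\leftarrow x_1\to y_2\leftarrow x_2\to\cdots\to y_d\leftarrow x_d\to s.$$
Its length $2d+1$ is congruent to $3$ modulo $4$, so $d$ is odd.

A third application gives directed paths $y_i\Rightarrow x_{i+1}$ for $1\le i<d$. There are now two directed paths from $x_1$ to $y_d$:
$$x_1\to y_1\Rightarrow x_2\to y_2\Rightarrow\cdots\Rightarrow x_d\to y_d$$
and
$$x_1\to y_2\Rightarrow x_3\to\cdots\Rightarrow x_d\to s\cdots t\to y_1\Rightarrow x_2\to y_3\Rightarrow\cdots\to y_d.$$
They have the same vertices, except that the second also covers the piece.

In the third application we also join these gadgets in sequence, each $y_d$ to the next $x_1$. We join $a_0$ to the first gadget and the last gadget to $b_0$. The result is an *absorbing path* from $a_0$ to $b_0$, which can be switched to cover any chosen set of pieces other than $a_0,b_0$.

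Each application involves at most $NL^4+1\le n/L^{30}$ pairs, and each vertex lies in $O(1)$ pairs. Let $Z$ be the set of all vertices now used, and put $U=V\setminus Z$. Then $|Z|\le n/L^{27}$ and $P\subseteq U$.

Every vertex of $Z$ arose from one of $O(n/L^5)$ draws, each conditionally uniform on at least $n/2$ vertices. The probability that at least $k$ of these draws land in a given set of size $\kappa$ is at most $L^{-k}$. Hence whp
$$|\Gamma^\pm(x)\cap U|\ge\kappa-k\qquad\text{for all }x\in P.\tag{2}$$

A *port cover* is a family of disjoint directed paths in $D$ whose interiors partition $U$. Each path must run from an out-port other than $a_0$ to an in-port other than $b_0$.

**Lemma 9.** Given a port cover and the two ends of each of its paths, whp we can find a Hamilton cycle of $D$ in $O(1)$ rounds and $O(n)$ work.

*Proof.* Add the absorbing path to the family, and order the paths cyclically by the indices of their out-ports. By Lemma 8, join the in-port of each path to the out-port of the next through the network. This gives a single cycle. Switch the absorbing path so that it covers exactly the pieces not on these routes. ∎

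## 7. Finding a port cover

Put $\Lambda=L^{36}$. We maintain a set $F$ of arcs with distinct tails and distinct heads. A vertex of $U$ is a *loose end* if it has no outgoing arc in $F$, and a *loose start* if it has no incoming arc. Ports may remain unused.

### Step 1: an almost perfect random matching

We match the tails $T^+$ to the heads $T^-$, where
$$T^+=U\cup\{a_i:N/2\le i<N\},\qquad T^-=U\cup\{b_i:N/2\le i<N\}.$$
For now we allow loops and flagged arcs.

Let $s_1=\max\{s_0,2/\varepsilon\}$. Each unmatched tail makes a forward call with target $T^-$, and each unmatched head that is hit accepts a uniformly random caller.

If $u$ tails are unmatched, this matches at least $u(1-(1-1/n)^u)\ge u^2/(2n)$ of them in expectation. By bounded differences, whp $\lceil4s_1^2\rceil$ repetitions leave at most $n/s_1$ unmatched.

Put $s_{i+1}=s_i^{5/4}$. While $s_i<L^{50}$, apply Lemma 4 with $s=s_i$ and the directed pattern. The roots are the unmatched tails and heads, and the nodes are the arcs of the current matching. Augment along all the resulting paths. At most $n/s_{i+1}$ tails remain unmatched.

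These applications use $O(\sum_i ns_i^{-1/4})=O(n)$ work and calls, and $O(\sum_i\log s_i)=O(h)$ rounds. The final matching $F_0$ whp misses at most $n/L^{50}$ vertices on each side.

By Lemma 4(b), the law of $F_0$, given $Z$, $P$ and the sets $\Gamma^\pm$, is invariant under separate permutations of $T^+$ and $T^-$. So a uniformly random completion of $F_0$ is a uniform bijection $T^+\to T^-$.

Follow this bijection from any tail, stopping at an in-port or when a cycle closes. Each step reaches an in-port with conditional probability at least $N/(2n)\ge1/(4L^{35})$. A union bound shows that whp every component of $F_0$ has at most $\Lambda$ vertices.

Identifying $a_i$ with $b_i$ turns the bijection into a uniform permutation, which has at most $1+\log n$ cycles in expectation. So whp $F_0$ has at most $\log^2n$ cycles, including loops.

Use Lemma 2 to delete one arc from each cycle. Also delete the flagged arcs, of which there are at most $2|P|$. The remaining set $F$ consists of paths in $D$. It has at most $2n/L^{50}$ loose ends and at most $2n/L^{50}$ loose starts.

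### Step 2: removing poor loose vertices

Let $P^*$ consist of $P$ and all the sets $\Gamma^\pm(x)\cap U$.

**Claim.** Whp each set $\Gamma^\pm(x)\cap U$ contains a vertex that is the only member of $P^*$ in its component of $F_0$.

*Proof.* Using (2), fix $K=12/c$ vertices of this set. The law of $F_0$ is invariant under relabelling $U$. So we may fix its structure and assign the labels of $U$ uniformly at random.

Place all other members of $P^*$ first, and then our $K$ vertices one at a time. Each lands in a component already containing a placed vertex with probability at most $2|P^*|\Lambda/n\le n^{-c/2}$.

If none of the $K$ ends up alone, then at least $K/2$ landed in occupied components. Indeed, each one that landed in an empty component must have been joined by a later one. This has probability at most $2^Kn^{-cK/4}=O(n^{-3})$. A union bound finishes the proof. ∎

List the poor loose vertices $x$ and the members of their sets $\Gamma^\pm(x)\cap U$. Call such a member *safe* if it is the only listed vertex in its component of $F$ and its neighbours in $F$ are not poor. By the claim, each of these sets has a safe member. We find them by Lemma 2 and grouping.

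For each poor loose end $x$, choose a safe $y\in\Gamma^+(x)$. Delete the arc entering $y$, if there is one, and add $x\to y$. Treat poor loose starts symmetrically at the same time.

The chosen vertices lie in distinct components, and these contain no poor loose vertex. So no cycle is created, and every component now has at most $3\Lambda$ vertices. The numbers of loose ends and loose starts have not increased, and no loose vertex is poor.

### Step 3: removing all loose vertices

Recompute the components. Let $W$ be the set of arcs of $F$ in components without a loose end. The excluded components contain $O(\Lambda n/L^{50})=o(n)$ vertices, so $|W|=n-o(n)$.

Put $m=\lfloor n/L^{48}\rfloor<N/2$. Take $k$ copies of every loose end and pad with dummies to $m$ roots. Apply Lemma 4, with $s=L^{48}$ and the directed pattern, from these roots to the unused in-ports $b_1,\dots,b_m$.

Discard a path if one of its nodes has a poor endpoint. Also discard it if one of its nodes shares a component of $F$ with another node of any of the paths.

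Whp at most $n/L^{60}$ roots are unpaired. The first rule discards at most $2|P|$ paths. By Lemma 4(b), the interior nodes form a uniformly random sequence of distinct elements of $W$. So the expected number discarded by the second rule is
$$O\big((m\lambda)^2\Lambda/n\big)=O(mh^2/L^{12}).$$

Thus whp at most $m/L$ roots have no surviving path. The set of these roots has a permutation-invariant law. By (1), whp every loose end has a copy with a surviving path.

Choose one such path for each loose end $x$. If its nodes are $u_1\to v_1,\dots,u_d\to v_d$ and its port is $b$, replace these arcs by
$$x\to v_1,\quad u_1\to v_2,\quad\dots,\quad u_{d-1}\to v_d,\quad u_d\to b.$$

All the components involved are distinct. So no cycle is formed and the maximum component size at most doubles. The new arcs are not loops and were sampled at non-poor vertices, so they belong to $D$. There are now no loose ends, and the loose starts are unchanged.

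Repeat this step with all directions reversed, using the out-ports $a_1,\dots,a_m$. This removes the loose starts and creates no loose ends. The result is a port cover whose paths have at most $12\Lambda$ vertices. Lemma 2 finds their ends.

## 8. Proof of Theorem 1

### Fixed $p$

Apply Proposition 3, build the linking structure, find a port cover, and apply Lemma 9. Apart from answering calls, this takes $O(h)$ rounds and $O(n+n^{1+1/h}/L)$ work. There are $O(n)$ calls, in $O(h)$ batches.

To apply Proposition 3(d), it remains to show that each vertex makes $O(k)$ calls. Apart from $O(1)$ calls at the start of Step 1, a vertex makes at most two calls for each tree position whose label contains it.

There are $O(n)$ non-root positions, and each label contains a given vertex with conditional probability at most $4/n$. So a given vertex occurs in at least $3k$ of them with probability at most $(O(1)/k)^{3k}=n^{-3+o(1)}$. The same estimate applies to the randomly chosen hub roots in Lemma 7, since there $m\le|H|$.

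In all other roles a vertex is a root $O(k+\log\log n)=O(k)$ times, by construction. Proposition 3(d) therefore applies, which proves the first assertion.

The sequence $p(n)$ was arbitrary, so the failure probability is $o(1)$ uniformly in $p$.

### The hitting time

Give the $M$ potential edges independent uniform arrival times in $[0,1]$. Let $G_p$ be the graph at time $p$, and let $\tau$ be the first time at which the degree condition holds. First suppose that the algorithm is given $p=\tau$.

For a graph $G'$ satisfying the degree condition, let $\chi(G')$ count the edges whose deletion violates it. Put $\chi=0$ for other graphs. If $G'$ has $m$ edges, then
$$\Pr(G_\tau=G',\ \tau\in dp)=\chi(G')\,p^{m-1}(1-p)^{M-m}\,dp=\frac{\chi(G')}{p}\Pr(G_p=G')\,dp.\tag{3}$$

For digraphs, put $\delta=1$ and $p_0=\log n/n$. For graphs, put $\delta=2$ and $p_0=(\log n+\log\log n)/n$. Fix $A>0$ and suppose $|p-p_0|\le A/n$. Then
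$$\Pr\big(\mathrm{Bin}(n-2,p)\le\delta\big)=O_A(\log n/n).$$
The number $\chi(G_p)$ is at most twice the number of lists of length at most $\delta$. Two different lists share at most one potential edge. It follows that $\mathbb E\chi(G_p)^2=O_A(\log^2n)$.

By (3) and Cauchy–Schwarz, the probability that $|\tau-p_0|\le A/n$ and the algorithm fails is at most
$$\int_{p_0-A/n}^{p_0+A/n}\frac{O_A(\log n)}{p}\sqrt{\Pr(\text{failure on }G_p)}\;dp=o(1).$$
By the classical minimum degree thresholds, $\limsup_n\Pr(|\tau-p_0|>A/n)$ tends to zero as $A\to\infty$. So the algorithm succeeds whp when given $\tau$.

Now give it $\hat p=e(G_\tau)/M$ instead. Chernoff bounds on a grid of spacing $1/M$ show that whp $|e(G_p)-Mp|\le n^{0.55}$ for all $p\le2\log n/n$. Hence $|\hat p-\tau|\le n^{-1.4}$.

The algorithm uses $p$ only to generate the three bits of an edge. Their conditional probabilities have bounded derivatives in $p$ near zero. So the two runs can be coupled to agree except with probability $O(n\log n\cdot n^{-1.4})=o(1)$. This completes the proof. ∎

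### Other input formats

The only access to a list that does not read a prefix is the length test used to find $B$. For $p\ge C\log n/n$ with $C$ large, whp $B$ is empty and the test can be omitted. So the sequential version also runs in the next-neighbour model of [18], and contains the main theorem of that paper.

Suppose instead that the input is an adjacency matrix and $O(n^2)$ processors are available. If $p>\log^2n/n$, first retain each edge independently with probability $\log^2n/(np)$; whp the resulting graph satisfies the degree condition. In either case all degrees are now $O(\log^2n)$ whp. Randomly ordered lists can then be built in $O(1)$ rounds by compaction and sorting. So Frieze's question has a positive answer for matrix input as well.

## References

1. M. Anastos, Fast algorithms for solving the Hamilton cycle problem with high probability, SODA 2023; arXiv:2111.14759.
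2. D. Angluin and L. Valiant, Fast probabilistic algorithms for Hamiltonian circuits and matchings, *J. Comput. System Sci.* 18 (1979), 155–193.
3. H. Bast and T. Hagerup, Fast parallel space allocation, estimation, and integer sorting, *Inform. and Comput.* 123 (1995), 72–110.
4. D. Coppersmith, P. Raghavan and M. Tompa, Parallel graph algorithms that are efficient on average, FOCS 1987.
5. A. Ferber, R. Nenadov, A. Noever, U. Peter and N. Škorić, Robust Hamiltonicity of random directed graphs, *J. Combin. Theory Ser. B* 126 (2017).
6. J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, *Mem. Amer. Math. Soc.* 195 (2008).
7. A. Frieze, Parallel algorithms for finding Hamilton cycles in random graphs, *Inform. Process. Lett.* 25 (1987).
8. A. Frieze, An algorithm for finding Hamilton cycles in random directed graphs, *J. Algorithms* 9 (1988), 181–204.
9. A. Frieze, Hamilton cycles in random graphs: a bibliography, arXiv:1901.07139.
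10. M. Ghaffari, F. Kuhn and H.-H. Su, Distributed MST and routing in almost mixing time, PODC 2017.
11. M. Ghaffari and J. Li, New distributed algorithms in almost mixing time via transformations from parallel algorithms, DISC 2018; arXiv:1805.04764.
12. J. Hyde, N. Morrison, A. Müyesser and M. Pavez-Signé, Spanning trees in pseudorandom graphs via sorting networks, arXiv:2311.03185.
13. D. Kühn, J. Lapinskas, D. Osthus and V. Patel, Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments, *Proc. London Math. Soc.* 109 (2014).
14. J. Łącki, S. Mitrović, K. Onak and P. Sankowski, Walking randomly, massively, and efficiently, STOC 2020.
15. P. MacKenzie and Q. Stout, Optimal parallel construction of Hamiltonian cycles and spanning trees in random graphs, SPAA 1993, 224–229.
16. G. Miller and J. Reif, Parallel tree contraction and its application, FOCS 1985.
17. R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019).
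18. R. Nenadov, A. Steger and P. Su, An $O(n)$ time algorithm for finding Hamilton cycles with high probability, ITCS 2021; arXiv:2012.02551.
19. Y. Shiloach and U. Vishkin, Finding the maximum, merging, and sorting in a parallel computation model, *J. Algorithms* 2 (1981).
20. L. Valiant, A scheme for fast parallel communication, *SIAM J. Comput.* 11 (1982).
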